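\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\en}{\varepsilon_n}
\newcommand{\Var}{\operatorname{Var}}

\title{A one-dimensional kinetically constrained model without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an interval, the East model and the Fredrickson--Andersen one spin facilitated model at high vacancy density exhibit cutoff, because equilibrium spreads behind a front of deterministic speed. We show that neither property is universal among one-dimensional kinetically constrained spin models. For every small enough vacancy density we construct a model on $\Z$, with periodic constraints of finite range, whose spectral gap on an interval with empty boundary is bounded away from zero. Its worst-case distance to equilibrium nevertheless stays away from $0$ and $1$ during a time proportional to the length of the interval. In a variant, the front started from finitely many empty sites has no deterministic speed. The key ingredient is that relaxing the constraints can slow a front down by a large factor.
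\end{abstract}

\section{Introduction}

Kinetically constrained spin models (KCSM) were proposed by physicists as simple models of glassy dynamics \cite{FA,JE}; see \cite{HT} for a recent account. Each site is empty or occupied. It is resampled at rate one from a Bernoulli law, provided that one of a few prescribed sets of nearby sites is empty. The basic examples on $\Z$ are the East model, where the right neighbour has to be empty, and the one spin facilitated model (FA-1f), where either neighbour will do.

In dimension one, positivity of the spectral gap is universal. It was proved for East in \cite{AD02}, for a larger class in \cite{CMRT}, and for arbitrary site-dependent constraints of finite range in \cite{H}. Out of equilibrium, the usual picture is that equilibrium invades an occupied region behind a front of deterministic speed. This was established for East in \cite{B,GLM}, and for FA-1f at high vacancy density in \cite{BDT}. Ganguly, Lubetzky and Martinelli \cite{GLM} and Ertul \cite{E} deduced that these two processes exhibit cutoff on an interval. In higher dimension, cutoff has been proved for East in some regimes \cite{CoM,CaM} and for the North-East model \cite{LS}. For general constraints, the available results give a linear mixing time and pre-cutoff, at high vacancy density \cite{HTo} or for oriented models \cite{C}.

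Cutoff, the abrupt fall of the total variation distance from $1$ to $0$, goes back to the study of card shuffling \cite{AD86}. Peres observed that it requires the relaxation time to be negligible compared with the mixing time, and suggested that this product condition suffices for natural chains. It does not suffice in general. In an example of Aldous \cite[Chapter 18]{LPW}, a biased walk follows a long path and then chooses at random between a fast and a slow branch; see also \cite{La}. A KCSM has local updates, a product equilibrium and monotone constraints, and offers no visible place for such a choice. Cutoff has been conjectured for many of these models (see the discussions in \cite{MST,LS}), and we know of no earlier example with a positive spectral gap where it fails.

In this paper we construct one. We borrow the overall scheme from Aldous, and have two difficulties to overcome.

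The first is to make a lasting random choice with monotone constraints. We exploit the lack of attractiveness. A front $\F$ moves quickly by using isolated empty sites that remain frozen for a long time. Behind a second front $\I$, additional legal updates destroy these empty sites, and $\F$ is slow. The speed of $\I$ lies between the two speeds of $\F$. So when the two fronts start together, either of them can take the lead and keep it forever.

The second difficulty is that the worst initial configuration might decide this race in advance. To prevent this, the race can only start when a much slower front $\D$ has crossed the interval, and every empty site emits such a front. An initial configuration that gives a real advantage to $\I$ then saves more time in the first stage than it loses in the second.

Section~\ref{s:2} contains the definitions and results. In Section~\ref{s:3} we construct the model and control its empty sites, and Section~\ref{s:4} deals with relaxation. The race is studied in Section~\ref{s:5}, and the absence of cutoff is proved in Section~\ref{s:6}.

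\section{Definitions and main result}\label{s:2}

\subsection{Kinetically constrained processes}

Fix $q\in(0,1)$ and let $p=1-q$. In a configuration $\sigma\in\{0,1\}^\Z$, the site $z$ is empty if $\sigma(z)=0$. Let $\mu$ be the product measure under which each site is empty with probability $q$.

A KCSM is given by a finite family $\mathcal U_z$ of finite subsets of $\Z\setminus\{z\}$ for each site $z$. We set $c_z(\sigma)=1$ if some $U\in\mathcal U_z$ is entirely empty, and $c_z(\sigma)=0$ otherwise. The generator is
\[
\cL f(\sigma)=\sum_z c_z(\sigma)\big(q\sigma(z)+p(1-\sigma(z))\big)\big(f(\sigma^z)-f(\sigma)\big),
\]
where $\sigma^z$ is $\sigma$ flipped at $z$. It is reversible with respect to $\mu$. The model has \emph{period} $m$ if $\mathcal U_{z+m}=\mathcal U_z+m$ for all $z$. It then has finite range. It is translation invariant if $m=1$.

For a model of period $m$, consider the process on $[1,mL]$ with all the sites outside kept empty. Let $\mu^\sigma_t$ be its law at time $t$ when started from $\sigma$, and let
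\[
d_L(t)=\max_\sigma\|\mu_t^\sigma-\mu\|_{TV}.
\]
There is cutoff if, for some sequence $(t_L)$ and every $\delta\in(0,1)$, we have $d_L((1-\delta)t_L)\to1$ and $d_L((1+\delta)t_L)\to0$.

\subsection{Main result}

\begin{thm}\label{t:main}
There is $q_0>0$ such that for every $q<q_0$ there exist a periodic KCSM on $\Z$ and constants $\varepsilon>0$ and $0<t_1<t_2$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $L$, the process on $[1,mL]$ with empty boundary is irreducible and has spectral gap at least $\varepsilon$.
\item For $L$ large enough and every $t\in[t_1,t_2]$,
\[
\varepsilon\le d_L(tL)\le1-\varepsilon .
\]
\end{enumerate}
In particular, the mixing time is of order $L$ and the product condition holds, but there is no cutoff.
\end{thm}

The proofs of cutoff in \cite{GLM,E} rest on a limit theorem for the front. Even the law of large numbers can fail.

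\begin{thm}\label{t:front}
For every $q<q_0$ there exist a periodic KCSM on $\Z$ with positive spectral gap, an initial configuration with finitely many empty sites, and $0<v_1<v_2$, such that the position $X_t$ of the leftmost empty site satisfies
\[
\P\Big(\limsup_{t\to\infty}\frac{-X_t}{t}\le v_1\Big)>0
\qquad\text{and}\qquad
\P\Big(\liminf_{t\to\infty}\frac{-X_t}{t}\ge v_2\Big)>0 .
\]
\end{thm}

The period can be hidden in the boundary condition or in the irreducible class.

\begin{cor}\label{c:ti}
For $q<q_0$, the chains of Theorem~\ref{t:main} can be realised in either of the following ways.
\begin{enumerate}[label=(\alph*)]
\item As a translation invariant KCSM on $\Z^2$ with positive spectral gap, on the rectangle $[1,L]\times[1,m]$. The sites surrounding the rectangle are empty and the other exterior sites are occupied.
\item As a translation invariant KCSM on $\Z$ with positive spectral gap, on an interval with a suitable boundary condition, restricted to an irreducible class.
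\end{enumerate}
\end{cor}

Let us comment on the scope of these statements. They show that finite range, monotone constraints, a product equilibrium and a positive gap do not imply cutoff, even in dimension one. The model is built for this purpose and depends on $q$, so nothing here speaks against cutoff for FA-1f. We also do not settle the case where, simultaneously, the model is translation invariant, the domain is an interval or a cube, and the whole exterior is empty. Such a boundary emits all the translates of a front at once, and our construction does not survive this.

\section{The model and its empty sites}\label{s:3}

\subsection{Constraints and graphical construction}

Let $q$ be small, and set
\[
k_\D=\lceil q^{-0.4}\rceil,\quad k_\F=\lceil q^{-0.5}\rceil,\quad k_\I=\lceil q^{-0.6}\rceil,\quad k=\lceil q^{-1}\rceil,\quad K=\lceil q^{-2.5}\rceil .
\]
Define $v_\D=qk_\D$, $v_\F=qk_\F$, $v_\I=qk_\I$ and $T_f=q^{-0.3}$. As $q\to0$,
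\begin{equation}\label{e:scales}
q\ll v_\D\sim q^{0.6}\ll v_\F\sim q^{0.5}\ll v_\I\sim q^{0.4}\ll 1/T_f .
\end{equation}

Let $n\ge K$ be a large integer and $m=3n+K+Kk$. \emph{Column} $x$ is the set of $m$ sites $(m(x-1),mx]$. We divide it, in the same way for all $x$, into
\begin{itemize}
\item three \emph{blocks} $\D_x,\I_x,\F_x$ of $n$ sites each, written $\D_x(i),\I_x(i),\F_x(i)$ for $i\le n$;
\item \emph{tokens} $a_x(i)$, for $i\le K$;
\item \emph{leaves} $b_x(i,j)$, for $i\le K$ and $j\le k$.
\end{itemize}
A set of sites is \emph{active} if it contains an empty site. The constraint of a site $z$ of column $x$ is satisfied in each of the following cases. The site $z$ itself is ignored when deciding whether a set is active.
\begin{enumerate}[label=(R\arabic*)]
\item $z\in\D_x$ and column $x$ is active; or $z\in\I_x$ and $\I_x$ is active; or $z\in\F_x$ and $\F_x$ is active.
\item $z=\D_x(1)$ and column $x+1$ is active; or $z=\I_x(1)$ and $\I_{x-1}\cup\I_{x+1}$ is active; or $z=\F_x(1)$ and $\F_{x-1}\cup\F_{x+1}$ is active.
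\item $z=\D_x(i)$ with $i\le k_\D$, and column $x-1$ is active.
\item Column $x$ is active and, for $\B=\I$ or $\B=\F$, we have $z=\B_x(i)$ with $i\le k_\B$ and $\B_{x+1}$ is active.
\item $z=a_x(i)$, column $x$ is active and $\F_{x+1}(i)$ is empty; or $z=\F_x(i)$ with $i\le K$, $a_x(i)$ is empty and $\F_{x+1}$ is active.
\item $z=b_x(i,j)$, $a_x(i)$ is empty and $\I_x$ is active; or $z=a_x(i)$ and some leaf $b_x(i,j)$ is empty.
\item $z$ is a token or a leaf, and both $\I_x$ and $\F_x$ are active.
\end{enumerate}
These constraints only ask for sites to be empty, so they define a KCSM of period $m$.

In words, (R1) makes an active block stay active for a very long time, and (R2) slowly repairs the rare accidents. By (R3), activity spreads to the right at speed $v_\D$. By (R4), $\I$ and $\F$ spread to the left through active columns at speeds at least $v_\I$ and $v_\F$. Rule (R5) gives $\F$ a shortcut through the tokens, and (R6) spoils this shortcut where $\I$ is active. Rule (R7) is only used in Section~\ref{s:4}.

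We use the usual graphical construction. Each site carries independent Poisson processes of \emph{0-rings} and \emph{1-rings}, of rates $q$ and $p$. At a ring the site takes the corresponding value if its constraint holds.

\paragraph{Constants.} We choose $q$ small, then $n$ large, then $L$ large. The constants $c,c_1,c_2,c_3$ are absolute. The letter $C$ denotes constants that depend on $q$ and $n$, but not on $L$ or on the initial configuration. We write $\en$ for quantities that depend only on $q$ and $n$ and vanish as $n\to\infty$ for fixed $q$. Both $C$ and $\en$ may change from line to line. Finally,
\[
\bar v=2qK,\qquad\theta=n^{-1/2},\qquad\rho=1-n^{-1/4},\qquad\ell=\lceil(\log L)^2\rceil .
\]

\subsection{Holes and fronts}

We consider three families of \emph{cells} indexed by $x$: the columns, the blocks $\I_x$, and the blocks $\F_x$. Fix one family and let $N_x$ be the number of empty sites in cell $x$. For the boundary cells we put $N_0=N_{L+1}=\infty$. The rules give the following two properties.
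\begin{enumerate}[label=(P\arabic*)]
\item If $1\le N_x<\infty$, then $N_x$ increases at rate at least $q(n-N_x)$ and decreases at rate at most $N_x$.
\item A cell can become active or inactive only while a neighbouring cell of its family is active. An inactive cell with an active neighbour becomes active at a rate between $q$ and $\bar v$.
\end{enumerate}

A \emph{hole} is a maximal interval of inactive cells, and its two \emph{fronts} are the active cells adjacent to it. By (P2), holes neither split nor merge, so a hole can be followed until it closes. A front $X$ moves by unit steps. It \emph{advances} into the hole at rate at most $\bar v$, and \emph{retreats} at rate at most $\one_{N_X=1}$. For a hole with at least two cells we have more precise bounds.
\begin{enumerate}[label=(P\arabic*),start=3]
\item For columns, the left front advances at a rate in $[v_\D,v_\D+2q]$, and the right front at rate at most $3q$. For $\B\in\{\I,\F\}$, the left front advances at rate $q$, and the right front $X$ at rate at least $v_\B$ when column $X-1$ is active. For $\B=\I$, the latter rate is always at most $v_\I$.
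\end{enumerate}
The lower bounds also apply to the closing of a hole with one cell.

Our estimates are drift arguments in the spirit of \cite{Ha}. Let $\Psi$ be a function of the configuration and of auxiliary variables that change only at transitions, such as the position of a front. We call $\Psi$ \emph{regular} if its jumps are bounded by $C$, and if the sum over transitions of the rate times the absolute jump is also bounded by $C$. A Taylor expansion then gives, for some $\lambda\ge1/C$,
\begin{equation}\label{e:exp}
\cL e^{\lambda\Psi}\le\lambda e^{\lambda\Psi}(\cL\Psi+1/n).
\end{equation}
The maximal inequality for the associated supermartingale yields
\begin{equation}\label{e:max}
\P\Big(\exists t:\ \Psi_t>\Psi_0+\int_0^t\cL\Psi_s\,ds+\frac tn+u\Big)\le e^{-u/C}.
\end{equation}
We use these bounds freely between stopping times.

Let $w(N)=2^{-N}$. By (P1), the drift of $w(N_x)$ in an active cell is at most $w(N_x)\big(N_x-q(n-N_x)/2\big)$. Treating separately $N_x\le qn/8$ and $N_x>qn/8$, we get for $n$ large
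\begin{equation}\label{e:w}
\cL\,w(N_x)\le-\frac{qn}{4}\,w(N_x)+\frac1n .
\end{equation}
Let $\mathcal N$ count the retreats of a front $X$. Since $\theta qn/8\ge1$, \eqref{e:w} gives
\begin{equation}\label{e:retreat}
\cL\big(\mathcal N+\theta w(N_X)\big)\le\theta(\bar v+1/n)=\en .
\end{equation}
So, after a correction smaller than $1$, retreats contribute at most $\en$ to the drift of a front.

\subsection{Zeros Lemmas}

For a given family, let $Z_y$ be the distance from $y$ to the nearest active cell, and set
\[
G_y=\min_{z\text{ active}}2^{|y-z|}\big(1+\theta w(N_z)\big)-1 .
\]
The minimum is attained at a nearest active cell. We have $G_y\le\theta$ if cell $y$ is active, and $2^{Z_y}-1\le G_y\le2^{Z_y+1}$ in general.

\begin{lem}[Zeros Lemma]\label{l:z1}
We have $\cL G_y\le-\frac q{10}G_y+\frac1n$. Consequently, uniformly in the initial configuration, the following event $\mathcal Z$ has probability $1-o(1)$: for each family and each $y$, we have $Z_y\le\ell$ from the first time cell $y$ is active until time $L^2$.
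\end{lem}

\begin{proof}
Let $z$ attain the minimum, and write $Z=Z_y$. We bound the minimum after a transition by its value at $z$ or at a neighbour of $z$.

If cell $z$ becomes inactive, one of its neighbours is active, so $G_y$ grows by at most $2^{Z+1}$. If $Z\ge1$, the neighbour of $z$ on the side of $y$ becomes active at rate at least $q$, and $G_y$ then drops by at least $2^Z/4$. Together with \eqref{e:w}, this gives
\[
\cL G_y\le2^Z\Big(-\frac{\theta qn}4w(N_z)+\frac\theta n+2\cdot\one_{N_z=1}-\frac q4\one_{Z\ge1}\Big).
\]
For $n$ large, half of the first term absorbs the third one. The drift bound follows, both for $Z=0$ and for $Z\ge1$.

Hence $G_y+(L^2-t)/n$ is a nonnegative supermartingale on $[0,L^2]$. Starting from a time at which cell $y$ is active, it exceeds $2^\ell$ with probability at most $(1+L^2)2^{-\ell}$. We conclude by a union bound.
\end{proof}

We also need to know that a moving front rarely meets an inactive cell. Let $x_t$ be a position that moves by unit steps at rate at most $\bar v+1$. Let $J_t$ be a set of cells that changes at rate at most $2\bar v+2$. We assume that $J_t$ can gain a cell only when this cell becomes active, and lose a cell only when it becomes inactive. Set
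\[
V=\sum_{y\in J}\rho^{|x-y|}G_y,\qquad\Phi=\frac{40}q\log(1+V).
\]
If $x\in J$ is inactive, then $V\ge1$. A \emph{delay} is a maximal time interval during which $x_t$ is constant and cell $x_t$ is inactive.

\begin{lem}[Zeros Lemma II]\label{l:z2}
The function $\Phi$ is regular, and
\begin{equation}\label{e:phi}
\cL\Phi\le-\one_{V\ge1}+\en .
\end{equation}
For $u\ge1$, the following holds with probability at least $1-2e^{-u/C}$, for all $t$ up to the first time that $x_t\notin J_t$. The number of delays before $t$ plus their total length is at most $6\bar v(\Phi_0+u)+\en t$.
\end{lem}

\begin{proof}
A transition in cell $z$ changes each $Z_y$ by at most one. It changes $G_y$ only if $y=z$ or cell $y$ is inactive. In the first case $G_y\le2$ before and after the transition. In the second case $G_y\ge1$, and $G_y$ is multiplied by a factor in $[1/7,7]$. So, for fixed $x$ and $J$, the new value of $V$ is at most $7V+2$. A new cell of $J$ adds at most $\theta$, and a step of $x$ multiplies $V$ by at most $1/\rho$. Lemma~\ref{l:z1} thus gives
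\[
\cL V\le-\frac q{10}V+\frac{2}{n(1-\rho)}+(\bar v+1)\Big(\frac1\rho-1\Big)(7V+3)+(2\bar v+2)\theta\le-\frac q{20}V+\en .
\]
By concavity of the logarithm, $\cL\Phi\le-2V/(1+V)+\en$, which implies \eqref{e:phi}.

The same bounds show that the jumps of $\Phi$ are bounded. Moreover, $G_y$ is affected only by transitions in the at most four cells at distance $Z_y$ or $Z_y-1$ from $y$. Therefore
\begin{equation}\label{e:activity}
\sum_{\text{transitions}}\text{rate}\times|\text{jump of }V|\le C(1+V),
\end{equation}
and $\Phi$ is regular.

By \eqref{e:max} and \eqref{e:phi}, the total length of the delays is at most $\Phi_0+u+\en t$, except with probability $e^{-u/C}$. A delay ends at rate at most $3\bar v$. Applying \eqref{e:max} to the number of completed delays gives the last claim.
\end{proof}

\section{Relaxation results}\label{s:4}

We start with lower bounds on the speeds.

\begin{prop}\label{p:speed}
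Each of the following holds with probability at least $1-e^{-L/C}$.
\begin{enumerate}[label=(\alph*)]
\item If column $x$ is initially active and $x<y\le L$, then column $y$ is active at some time before $(y-x)/v_\D+\en L$.
\item Suppose that initially every column is within distance $\ell$ of an active column. If $\B\in\{\I,\F\}$, $\B_x$ is initially active and $1\le y<x$, then $\B_y$ is active at some time before $(x-y)/v_\B+\en L$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), let $X$ be the left front of the hole containing $y$. Until column $y$ becomes active, (P3) and \eqref{e:retreat} give $\cL(-X+\theta w(N_X))\le-v_\D+\en$. Apply \eqref{e:max} with $u=L/n$.

For (b), let $X$ be the right front of the hole of $\B$ containing $y$. Define $\Phi$ for the family of columns, with $x_t=X_t-1$ and $J=[1,L]$. Either column $X-1$ is active or $V\ge1$. Hence
\begin{equation}\label{e:sweep}
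\cL\big(X+\theta w(N_X)+v_\B\Phi\big)\le-v_\B+\en .
\end{equation}
Since $\Phi_0\le C\ell$, we conclude in the same way.
\end{proof}

We use the following result of Hartarsky.

\begin{thm}[\cite{H}]\label{t:H}
Consider a KCSM with site-dependent constraints of range at most $R$ on a finite or infinite interval of $\Z$, with any boundary condition, restricted to any irreducible class. Its spectral gap is bounded below by a positive constant that depends only on $q$ and $R$.
\end{thm}

Suppose that a segment of columns contains an active block $\I$ and an active block $\F$. Using only sites of the segment, (R1) and (R2) allow us to empty all its blocks $\I$ and $\F$. Rules (R1) and (R7) then allow us to empty all its other sites. With an empty boundary, the same moves empty any configuration. So the process is irreducible, and Theorem~\ref{t:H} proves Theorem~\ref{t:main}(i).

Call a configuration \emph{good} if $Z_y\le\ell$ for all $y$, both for the family $\I$ and for the family $\F$. Good configurations relax quickly. The argument is close to that of \cite{BCMRT}.

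\begin{prop}\label{p:relax}
Uniformly over good $\sigma$, we have $\|\mu^\sigma_{\ell^3}-\mu\|_{TV}\to0$ as $L\to\infty$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:z1}, $\E G_y\le C2^\ell$ at all times for the families $\I$ and $\F$. Hence $\P(Z_y>2\ell)\le C2^{-\ell}$.

Partition the columns into segments $\Lambda$ of length between $5\ell$ and $10\ell$. Let $O_\Lambda$ be the event that $\Lambda$ contains an active block $\I$ and an active block $\F$. Its complement has probability at most $C2^{-\ell}$, under $\mu$ and under every $\mu^\sigma_t$. By the remark above and (P2), $O_\Lambda$ is an irreducible class for the process in $\Lambda$ with occupied boundary. Let $\mathcal D_\Lambda$ be the Dirichlet form of that process. Centring $g$ at its mean on $O_\Lambda$ and applying Theorem~\ref{t:H}, we get
\[
\Var_\Lambda(g)\le C\mathcal D_\Lambda(g)+C\mu_\Lambda\big(g^2\one_{O_\Lambda^c}\big)+C2^{-\ell}\mu_\Lambda(g^2).
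\]
Every configuration of $\Lambda$ has probability at least $e^{-C\ell}$, so $\operatorname{Ent}_\Lambda(g^2)\le C\ell\Var_\Lambda(g)$ by \cite[Theorem A.1]{DS}.

Let $f_t$ be the density of $\mu_t^\sigma$ with respect to $\mu$, let $H(t)=\mu(f_t\log f_t)$, and let $\mathcal D$ be the full Dirichlet form. Tensorisation of entropy and monotonicity of the constraints give
\[
H(t)\le C\ell\,\mathcal D(\sqrt{f_t})+CL2^{-\ell}.
\]
Since $H'(t)\le-\mathcal D(\sqrt{f_t})$ and $H(0)\le CL$, we obtain $H(\ell^3)\le CLe^{-\ell^2/C}+CL2^{-\ell}$. Pinsker's inequality concludes the proof.
\end{proof}

\section{A race between two fronts}\label{s:5}

\subsection{The two speeds of $\F$}

The next two lemmas show that $\F$ is much slower where $\I$ is active.

\begin{lem}[Slow step]\label{l:slow}
There is an absolute constant $c_1>0$ such that the following holds with $T_s=c_1/v_\F$. Suppose that $\F_x$ has exactly one empty site, and that $\F_{x-1}$ and all tokens and leaves of column $x-1$ are occupied. Let $S$ be the first time that $\I_{x-1}$ is inactive. Then $\F_{x-1}$ becomes active before $\min(T_s,S)$ with probability at most $1/2$.
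\end{lem}

\begin{proof}
Let $1\le T\le1/q$. We stop the process at the first of $T$, $S$ and the activation time of $\F_{x-1}$.

Let $n_1$ be the number of empty sites among $\F_x(1),\dots,\F_x(K)$. By (R1), $\cL n_1\le qK-p(n_1-1)$. Hence $\E\int n_1\,dt\le3qKT$.

A token $a_{x-1}(i)$ can first become empty only while $\F_x(i)$ is empty. So the expected number of tokens that ever become empty is at most $3q^2KT$. Each of them becomes empty again at rate at most $q$. As $qT\le1$, the expected total number of times that a token becomes empty is at most $6q^2KT$.

We claim that a token then stays empty for a mean time at most $c_2$. Indeed, consider a time interval of length one, and the following two independent events:
\begin{itemize}
\item one of the $k$ leaves of the token has a 0-ring in the first half of the interval, and no other ring in the interval;
\item the token has a 1-ring in the second half.
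\end{itemize}
Since $kq\ge1$, both have probability at least $c$. On their intersection, by (R6), the token cannot remain empty throughout the interval while $\I_{x-1}$ is active. This proves the claim.

The block $\F_{x-1}$ becomes active at rate at most $v_\F$ plus $q$ times the number of empty tokens. The probability that it does so is therefore at most
\[
v_\F T+6c_2q^3KT\le c_3v_\F T,
\]
because $q^3K\le2v_\F$. Take $c_1=1/(2c_3)$.
\end{proof}

\begin{lem}[Fast step]\label{l:fast}
Suppose that $\F_x$ is active and that all leaves of column $x-1$ are occupied. With probability at least $1/2$, the block $\F_x$ stays active during $[0,T_f]$ and one of the following occurs at some time in $[0,T_f]$: $\F_{x-1}$ is active, $\I_{x-1}$ is active, or column $x-1$ is inactive.
\end{lem}

\begin{proof}
Let $N$ count the empty sites of $\F_x$, and let $S$ be the first time that $N=0$. By \eqref{e:w},
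\[
\E[w(N_t);\,t<S]\le e^{-qnt/4}+4/(qn^2).
\]
The jumps of $N$ from $1$ to $0$ and from $2$ to $1$ occur at rate at most $8w(N)$. So with probability $1-\en$ we have $S>T_f$, and $N\ge2$ throughout $[1,T_f]$. On this event every ring in $\F_x$ during $[1,T_f]$ is legal.

For $i\le K$, let $E_i$ be the event that the following holds for some integer $j\in[1,T_f/2]$.
\begin{itemize}
\item In the three successive thirds of $[j,j+1]$ there are a 0-ring at $\F_x(i)$, a 0-ring at $a_{x-1}(i)$, and a 1-ring at $\F_x(i)$. These two sites have no other ring in $[j,j+1]$.
\item The site $\F_x(i)$ has no other 0-ring in $[0,T_f]$.
\item The site $\F_{x-1}(i)$ has a 0-ring in $[T_f/2+1,T_f]$.
\end{itemize}
Different values of $j$ give disjoint events, and $qT_f\le1$. Hence $\P(E_i)\ge cq^3T_f^2$. The events $E_i$ are independent and $Kq^3T_f^2\ge q^{-0.1}$. So one of them occurs with probability at least $3/4$ when $q$ is small.

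Assume that $E_i$ and the event of the first paragraph occur. Assume also that column $x-1$ stays active and $\I_{x-1}$ stays inactive. The leaves then remain occupied. The token $a_{x-1}(i)$ is empty at time $j+1$, and no rule allows it to be updated during $[j+1,T_f]$. By (R5), the 0-ring at $\F_{x-1}(i)$ is legal, so $\F_{x-1}$ becomes active.
\end{proof}

\subsection{The leader keeps the lead}

Fix an integer $u\ge1$, two columns $y_*$ and $Y$ with $y_*<Y-u$, and a constant $C_0$. For $\B\in\{\I,\F\}$, we say that a configuration gives \emph{head start $u$ to $\B$ at $Y$} if the following two conditions hold.
\begin{enumerate}[label=(H\arabic*)]
\item The block $\B_Y$ is active. In the columns of $[y_*,Y)$, the empty sites outside the blocks $\D$ are exactly the sites $\B_x(1)$ with $Y-u\le x<Y$.
\item For the family of columns, with $x=Y-u-1$ and $J=[1,L]$, we have $V\le C_0\rho^{-u}$.
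\end{enumerate}
Condition (H2) gives $\Phi_0\le C'+\en u$, where $C'$ depends on $C_0$ but not on $u$.

We follow the holes of $\I$ and of $\F$ that contain $y_*$, each until its cell $y_*$ becomes active. Let $\zeta$ be the first time that one of their left fronts is at $y_*-1$. Before $\zeta$, no activity of $\I$ or $\F$ reaches $y_*$ from the left. All statements in this subsection concern times before $\zeta$.

\begin{prop}\label{p:race}
For every $C_0$ and every large enough $u$, the following hold with probability at least $1/2$, uniformly in $L$, $Y$, $y_*$ and the configuration.
\begin{enumerate}[label=(\alph*)]
\item If $\I$ has head start $u$, then for all $t$, no block $\F_x$ with $y_*\le x<Y-u/4-4t/T_s$ has been active before $t$.
\item If $\F$ has head start $u$, then the right front $X$ of the hole of $\F$ containing $y_*$ satisfies $X_t\le Y-t/(4T_f)$ until it reaches $y_*$.
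\end{enumerate}
\end{prop}

\begin{proof}
Put $u'=u/(200\bar v)$. We apply \eqref{e:max} and Lemma~\ref{l:z2} with $u'$ in place of $u$. We also use a consequence of Azuma's inequality. If each event of a sequence has conditional probability at least $1/2$ given the past, then, except with probability $e^{-cu'}$, for every $j$ at least $j/3-u'$ of the first $j$ events occur. For $u$ large, the finitely many exceptional events have total probability less than $1/2$. We work on their complement.

\emph{(a)} Let $X$ be the right front of the hole of $\I$ containing $y_*$, stopped when it reaches $y_*$. Until then, \eqref{e:sweep} and (H2) give
\begin{equation}\label{e:Ifront}
X_t\le Y-u/2-v_\I t/2 .
\end{equation}

Let $R_t$ be the leftmost column of $[y_*,Y]$ whose block $\F$ has been active before $t$, with $R_t=Y$ if there is none. It moves left by unit steps at rate at most $\bar v$. Apply Lemma~\ref{l:z2} to the family $\I$, with $x_t=R_t-1$ and $J_t=[X_t,Y]$. All cells of $J_0$ are active, so the initial value of the corresponding $\Phi$ is at most $40/q$.

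When $R$ jumps to a column $x$, the block $\F_x$ is active for the first time. No token or leaf of column $x-1$ can have been empty before, so Lemma~\ref{l:slow} applies. With conditional probability at least $1/2$, the wait for the next jump of $R$ lasts at least $T_s$ or contains a delay. Counting these waits, we get, up to the first time that $R_t\le X_t$,
\begin{equation}\label{e:Rfront}
Y-R_t\le1+3\Big(\frac t{T_s}+6\bar v\Big(\frac{40}q+u'\Big)+\en t+u'\Big)\le\frac u4+\frac{4t}{T_s}.
\end{equation}

By \eqref{e:scales}, $v_\I/2>4/T_s$. So \eqref{e:Ifront} and \eqref{e:Rfront} rule out $R_t\le X_t$ as long as $X$ has not been stopped. Thus \eqref{e:Rfront} holds until $R$ reaches $y_*$, which proves (a).

\emph{(b)} Now let $R_t$ be the leftmost column of $[y_*,Y]$ whose block $\I$ has been active before $t$, again with $R_t=Y$ if there is none. It jumps at rate at most $v_\I$, so
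\begin{equation}\label{e:Irecord}
R_t\ge Y-u/4-2v_\I t .
\end{equation}
In the columns of $[y_*,R_t)$ all leaves are occupied.

Apply Lemma~\ref{l:z2} to the family of columns, with $x_t=X_t-1$ and $J=[1,L]$. Divide time into intervals of length $T_f$, and work up to the first time that $R_t<X_t$. By Lemma~\ref{l:fast}, with conditional probability at least $1/2$, each interval contains an advance of $X$, meets a delay, or contains this stopping time.

A delay of length $s$ meets at most $2+s/T_f$ intervals. So at most $12\bar v(\Phi_0+u')+\en t$ of the intervals before $t$ meet a delay. By \eqref{e:retreat}, $X$ retreats at most $1+u'+\en t$ times. Therefore
\begin{align*}
X_t&\le Y-u-\frac t{3T_f}+12\bar v(\Phi_0+u')+2u'+2+\en t\\
&\le Y-\frac u2-\frac t{4T_f}.
\end{align*}
By \eqref{e:scales}, $1/(4T_f)>2v_\I$. In view of \eqref{e:Irecord}, the event $R_t<X_t$ does not occur before $X$ reaches $y_*$. This proves (b).
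\end{proof}

\subsection{Pro\textup{o}f of Theorem~\ref{t:front}}

Remove the blocks $\D_x$ from the model, and remove the condition that column $x$ be active from (R4) and (R5). Almost every configuration can be emptied, so the spectral gap on $\Z$ is positive by Theorem~\ref{t:H}.

Properties (P1) and (P2) still hold for $\I$ and $\F$, and so does (P3) with all columns regarded as active. The proof of Proposition~\ref{p:race} applies with $y_*=-\infty$ and $\zeta=\infty$. The terms coming from the family of columns, and condition (H2), simply disappear.

Start with column $0$ empty and all other sites occupied. For $\B=\I$ or $\B=\F$, consider the event that the only rings in the columns of $[-u-1,0]$ during $[0,1]$ are successive 0-rings at $\B_{-1}(1),\dots,\B_{-u}(1)$. It has positive probability, and it gives head start $u$ to $\B$ at $0$.

If $\B=\F$, then with positive probability the leftmost empty site has speed at least $m/(4T_f)$. If $\B=\I$, then with positive probability the blocks $\F$, the tokens and the leaves invade at most $4/T_s<v_\I$ columns per unit time, asymptotically. The blocks $\I$ never invade more than $v_\I$ columns per unit time, asymptotically. We can thus take $v_1=mv_\I$ and $v_2=m/(4T_f)$. \qed

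\section{Absence of cutoff}\label{s:6}

Set $\gamma=3v_\D/v_\F\sim3q^{0.1}$ and $y_*=\lceil2\gamma L\rceil$. We distinguish the initial configurations according to their longest hole of columns, that is, their longest run of fully occupied columns.

\subsection{Configurations with a very large particle cluster}

Suppose that there is a hole of columns of length at least $(1-\gamma)L$. We call it the \emph{main hole}. Let $\Gamma_t$ be its length, let $Y_t$ be its right front, and let $\tau$ be the first time that $\Gamma_t=1$. Its left front is initially at most $\gamma L$, and $Y_0\ge(1-\gamma)L$.

By (P3) and \eqref{e:retreat}, with probability $1-o(1)$,
\begin{equation}\label{e:typical}
\tau\le L/v_\D+\en L,\qquad\min_{t\le\tau}Y_t\ge(1-2\gamma)L,\qquad\zeta>2L/v_\D .
\end{equation}
For the last two bounds we used that the fronts concerned advance at rate at most $3q$, and that $q/v_\D\ll\gamma$.

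The next lemma says that no initial configuration of this kind can decide the race.

\begin{lem}\label{l:contact}
There is $C_0$ such that for every $u$ there is $\beta>0$ with the following property. For $L$ large, for every initial configuration with a main hole, and for both $\B=\I$ and $\B=\F$, the configuration at time $\tau+1$ gives head start $u$ to $\B$ at $Y_\tau$ with probability at least $\beta$.
\end{lem}

\begin{proof}
We stop the process at $\tau$, or earlier if one of the bounds in \eqref{e:typical} fails. Until then, no block $\I$ or $\F$ has crossed the main hole or reached $y_*$ from the left. So the columns of $[y_*,Y_t)$ have no empty site outside the blocks $\D$.

\emph{Step 1: a drift inequality.} Let $X\ge Y$ be the right front of the hole of $\B$ containing $y_*$. Define $V$ and $\Phi$ for the family of columns, with $x=X-1$ and with $J$ the complement of the main hole. Set
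\[
\Psi=X-Y+\theta w(N_X)+v_\B\Phi\ge0,
\]
where $N_X$ refers to the block $\B_X$. By (P3), \eqref{e:retreat} and \eqref{e:phi},
\[
\cL\Psi\le-v_\B\big(\one_{\text{column }X-1\text{ active}}+\one_{V\ge1}\big)+3q+\en .
\]
If $X>Y$, then $X-1\in J$ and one of the two indicators equals $1$. Thus $\cL\Psi\le-v_\B/2$ unless $X=Y$ and $V<1$, and in that case $\Psi\le C$.

\emph{Step 2: $\Psi$ is tight at the random time $\tau$.} Let $M=v_\B/(16v_\D)$ and $\Theta=\Psi-M\Gamma$. Since $\Gamma$ decreases at rate at most $2v_\D$, we have $\cL\Theta\le-v_\B/4$ whenever $\Psi>C$. By \eqref{e:exp}, there is $\lambda\ge1/C$ such that
\begin{equation}\label{e:theta}
\cL e^{\lambda\Theta}\le Ce^{-\lambda M\Gamma}.
\end{equation}

Let $\tilde\Gamma$ be $\Gamma$ plus the corrections $\theta w(N)$ of the two fronts of the main hole. Then $\cL\tilde\Gamma\le-v_\D/2$, and by convexity
\[
\cL e^{-\lambda M\tilde\Gamma}\ge\tfrac12\lambda Mv_\D\,e^{-\lambda M\tilde\Gamma}.
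\]
As $e^{-\lambda M\tilde\Gamma}\le1$, the expected time integral of the right-hand side of \eqref{e:theta} is at most $C$.

We apply \eqref{e:theta} from the time $s_0=2\gamma L/v_\D$. Initially, all other holes of columns have length at most $\gamma L$. By Proposition~\ref{p:speed}(a), with probability $1-o(1)$ every column of $J_{s_0}$ has been active before $s_0$. Lemma~\ref{l:z1} then gives $\Phi_{s_0}\le C\ell$. Also $\Gamma_{s_0}\ge L/2$ with probability $1-o(1)$. Since $M\ge4$ for small $q$, we get $\Theta_{s_0}\le0$ with probability $1-o(1)$.

Given this event, the expectation of $e^{\lambda\Theta}$ at the stopping time is at most $C$. At time $\tau$ we have $\Psi=\Theta+M$. So there is an integer $C_1$ such that, with probability at least $1/2$, the process is stopped at $\tau$ and $\Psi_\tau\le C_1$. In particular $X_\tau\le Y_\tau+C_1$, and $V_\tau$ is bounded by a constant.

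\emph{Step 3: creating the head start.} Write $X=X_\tau$ and $Y=Y_\tau$. Consider the event that, during $(\tau,\tau+1]$, the only rings in the columns of $[Y-u-1,Y+C_1]$ are successive 0-rings at
\[
\B_{X-1}(1),\ \B_{X-2}(1),\ \dots,\ \B_{Y-u}(1).
\]
Its probability is bounded below by a positive constant that does not depend on $L$. These rings are legal by (R2), and they close the main hole. They produce (H1) unless $\zeta\le\tau+1$, which has probability $o(1)$.

To check (H2), condition on this event, and first keep the reference position at $X-1$. The prescribed rings do not increase any $G_y$, and they add one active cell to $J$. The other transitions still satisfy \eqref{e:activity}. So the conditional expectation of $V$ at time $\tau+1$ is bounded by a constant independent of $u$. Moving the reference position to $Y-u-1$ multiplies $V$ by at most $\rho^{-u-C_1}$. By Markov's inequality, (H2) holds with conditional probability at least $1/2$, for some $C_0$ independent of $u$.
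\end{proof}

From now on $C_0$ is given by Lemma~\ref{l:contact}, $u$ by Proposition~\ref{p:race}, and $\beta$ again by Lemma~\ref{l:contact}. We set
\[
t_0=\frac1{v_\D}+\frac{T_s}{40},\qquad t_1=\frac1{v_\D}+\frac{T_s}{30},\qquad t_2=\frac1{v_\D}+\frac{T_s}{20}.
\]
Note that $T_s$ is of order $q^{-0.5}$, while $1/v_\I$, $\gamma/v_\F$ and $q/v_\D^2$ are all $O(q^{-0.4})$.

\begin{prop}\label{p:large}
Let $L$ be large.
\begin{enumerate}[label=(\alph*)]
\item From every configuration with a main hole, the configuration at time $t_0L$ is good with probability at least $\beta/3$.
\item From the fully occupied configuration, with probability at least $\beta/3$, all blocks $\F_x$ with $y_*\le x<L/2$ are inactive at time $t_2L$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $s_1=L/v_\D+\en L$. With probability $1-o(1)$, the event $\mathcal Z$ and \eqref{e:typical} hold, and every column has been active before $s_1$, by Proposition~\ref{p:speed}(a). So Proposition~\ref{p:speed}(b) can be applied at time $s_1$ or later. Applied from the right boundary, it shows that every block $\I$ has been active before $s_1+L/v_\I+\en L$.

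We now use Lemma~\ref{l:contact} with $\B=\F$ and Proposition~\ref{p:race}(b). Since $4T_f\le1/v_\I$, with probability at least $\beta/2-o(1)$ every block $\F_x$ with $y_*\le x\le Y_\tau$ has been active before $s_2=s_1+1+L/v_\I$. On $\mathcal Z$, every column then has, at time $s_2$, an active block $\F$ within distance $3\gamma L$ on its right, the boundary included. By Proposition~\ref{p:speed}(b), every block $\F$ has been active before
\[
s_2+\frac{3\gamma L}{v_\F}+\en L\le t_0L .
\]
On $\mathcal Z$, the configuration at time $t_0L$ is therefore good.

(b) Here $\Gamma_0=L$, and $\Gamma$ decreases at rate at most $v_\D+5q$. With probability $1-o(1)$,
\[
\tau\ge\frac L{v_\D}-\frac{6qL}{v_\D^2}\ge\frac L{v_\D}-\frac{T_sL}{20},
\]
so that $t_2L\le\tau+T_sL/10$. We use Lemma~\ref{l:contact} with $\B=\I$ and Proposition~\ref{p:race}(a). With probability at least $\beta/2-o(1)$, no block $\F_x$ with
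\[
y_*\le x<(1-2\gamma)L-u/4-0.4L
\]
is active at any time up to $t_2L$. The right-hand side exceeds $L/2$ for $q$ small and $L$ large.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (i) was proved in Section~\ref{s:4}. It implies that the mixing time is $O(L)$, since every configuration has probability at least $e^{-CL}$.

The event in Proposition~\ref{p:large}(b) has vanishing probability under $\mu$. Hence $d_L(t_2L)\ge\beta/4$ for $L$ large.

For the upper bound, consider first a configuration with no main hole. By Proposition~\ref{p:speed}(a), with probability $1-o(1)$ every column has been active before $(1-\gamma)L/v_\D+\en L$. By Lemma~\ref{l:z1} and Proposition~\ref{p:speed}(b), every block $\I$ and $\F$ has then been active before
\[
\frac{(1-\gamma)L}{v_\D}+\frac L{v_\F}+\en L=\frac L{v_\D}-\frac{2L}{v_\F}+\en L\le t_0L .
\]
So the configuration at time $t_0L$ is good with probability $1-o(1)$.

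Together with Proposition~\ref{p:large}(a), this shows that from \emph{every} initial configuration the process is good at time $t_0L$ with probability at least $\beta/3$. By the Markov property and Proposition~\ref{p:relax},
\[
d_L(t_1L)\le d_L(t_0L+\ell^3)\le1-\beta/3+o(1).
\]
Since $d_L$ is nonincreasing, (ii) holds with any $\varepsilon\le\beta/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ti}]
(a) Place the $j$-th site of column $x$ at $(x,j)$. Write each rule for such a site as a set of offsets, and add to it the two offsets $(0,-j)$ and $(0,m+1-j)$. Allow all these rules at every site of $\Z^2$.

Only the rows $0,\dots,m+1$ contain empty sites. So in the rectangle, a rule built for row $j$ can only be used in row $j$, where its two added sites are always empty. This is the original chain. Finally, add the rule $\{(0,-m-1)\}$. It can never be used in the rectangle, and it makes the spectral gap on $\Z^2$ at least that of the East model.

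(b) Let $m'=2^{m+4}$ and $s_j=2^j$ for $j\le m+2$. The differences $s_i-s_j$ with $i\ne j$ are distinct modulo $m'$. Place the $j$-th site of column $x$ at $m'x+s_j$. Make the two markers $m'x+s_{m+1}$ and $m'x+s_{m+2}$ empty, and all remaining sites occupied. Add to each rule the two markers of its column, and allow all translates of all rules.

A translate by a shift that is not a multiple of $m'$ would need two empty sites at distance $s_{m+2}-s_{m+1}$ that are not a pair of markers. There are none. So the markers and the remaining sites are frozen, and with the columns $0$ and $L+1$ kept empty we recover the original chain as an irreducible class. Finally, add the rule $\{-m',\dots,-1\}$. It can never be used in this class. With it, almost every configuration of $\Z$ can be emptied, so the spectral gap is positive by Theorem~\ref{t:H}.
\end{proof}

\end{document}
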